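\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\ol}{\overline}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\theoremstyle{plain}
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{corollary}[assumption]{Corollary}

\begin{document}
\title[A short proof of an EEP inequality with trapped states]{A short proof of the entropy--entropy production inequality for drift--diffusion models with trap-assisted recombination and self-consistent potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the entropy--entropy production inequality of Fellner and Kniely for a drift--diffusion--Poisson system with a trap level. The two recombination laws are solved for the carrier densities. This shows that, up to reaction terms, the deviation of the charge from equilibrium is a positive multiple of the function with which Poisson's equation is tested, and the inequality follows by expanding one square. The constant is explicit and uniform in the lifetime of the trapped electrons. This lifetime may range over any bounded interval and no longer has to be small.
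\end{abstract}

\maketitle

\section{Introduction and main results}

We study the recombination--drift--diffusion--Poisson system
\begin{equation}
\label{eqsystem}
\begin{cases}
\begin{aligned}
\partial_t n &= \nabla \cdot J_n + R_n, \\
\partial_t p &= \nabla \cdot J_p + R_p, \\
\varepsilon \, \partial_t n_{tr} &= R_p - R_n, \\
- \lambda \, \Delta \psi &= n - p + \varepsilon n_{tr} - D
\end{aligned}
\end{cases}
\end{equation}
on a bounded domain $\Omega$, with fluxes and recombination rates
\begin{align*}
J_n &:= \nabla n + n\nabla (\psi + V_n), &
R_n &:= \frac{1}{\tau_n} \Big( n_{tr} - \frac{n}{n_0 \mu_n} (1 - n_{tr}) \Big), \\
J_p &:= \nabla p + p\nabla (-\psi + V_p), &
R_p &:= \frac{1}{\tau_p} \Big( 1 - n_{tr} - \frac{p}{p_0 \mu_p} n_{tr} \Big),
\end{align*}
where $\mu_n := e^{-V_n}$ and $\mu_p := e^{-V_p}$. The normal components of $J_n$, $J_p$, and $\nabla\psi$ vanish on $\partial\Omega$. The unknowns are the electron density $n$, the hole density $p$, the fraction $n_{tr}$ of occupied traps, and the electrostatic potential $\psi$. The doping profile $D$ and the external potentials $V_n$, $V_p$ are given. The parameter $\varepsilon$ measures the lifetime of trapped electrons, and $\varepsilon = 0$ corresponds to Shockley--Read--Hall recombination \cite{SR52,H52,GMS07}.

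Our goal is a simpler proof of the main result of Fellner and Kniely \cite[Theorem~1.5]{FK21}. It bounds the relative entropy of \eqref{eqsystem} by an explicit multiple of the entropy production, uniformly for small $\varepsilon$. The same authors had earlier treated the model without trap dynamics \cite{FK18} and the model without Poisson's equation \cite{FK20}. Such entropy--entropy production (EEP) inequalities were obtained by compactness for charged species in \cite{GGH96}, and with explicit constants for reversible chemistry in \cite{DF06}. Recent decay results for other electro-diffusion models can be found in \cite{K25,A26,JN26}. For \eqref{eqsystem} itself, we know of no proof of the explicit inequality other than the one in \cite{FK21}.

The following hypotheses are in force throughout.

\begin{assumption}
\label{assump}
The bounded domain $\Omega \subset \mathbb R^3$ has a $C^2$ boundary and volume $|\Omega| = 1$. Moreover,
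\begin{itemize}
\item $\lambda$, $n_0$, $p_0$, $\tau_n$, $\tau_p$ are positive constants,
\item $\varepsilon \in (0,\varepsilon_0]$, where $\varepsilon_0 > 0$ is arbitrary,
\item $D \in L^\infty(\Omega)$, and $V_n, V_p \in W^{2,\infty}(\Omega)$ have zero normal derivative on $\partial\Omega$.
\end{itemize}
\end{assumption}

We write $\ol f := \int_\Omega f \, dx$ and $\|\cdot\| := \|\cdot\|_{L^2(\Omega)}$, and $C_\Omega$ is the constant in Poincar\'e's inequality $\|f - \ol f\|^2 \leq C_\Omega \|\nabla f\|^2$. Poisson's equation is always understood weakly, with homogeneous Neumann data and the normalisation $\ol\psi = 0$. We fix $\Lambda \geq 1$ such that
\[
\Lambda^{-1} \leq n_0\mu_n,\ p_0\mu_p \leq \Lambda \qquad \text{and} \qquad |D|,\ \tau_n,\ \tau_p,\ \varepsilon_0 \leq \Lambda .
\]

\begin{proposition}[Equilibrium State]
\label{propequilibrium}
There is exactly one $\zeta \in H^1(\Omega) \cap L^\infty(\Omega)$ for which
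\begin{equation}
\label{eqequilibrium}
n_\infty = n_0\mu_n e^{\zeta}, \quad p_\infty = p_0\mu_p e^{-\zeta}, \quad n_{tr,\infty} = \frac{e^\zeta}{1+e^\zeta}, \quad \psi_\infty = \ol\zeta - \zeta
\end{equation}
satisfy Poisson's equation. All fluxes and recombination rates vanish in this state. With $L = 5\Lambda^3$, we have for all $\varepsilon \in (0,\varepsilon_0]$
\begin{equation}
\label{eqbounds}
L^{-1} \leq n_\infty,\ p_\infty,\ n_{tr,\infty},\ 1 - n_{tr,\infty},\ n_0\mu_n,\ p_0\mu_p \leq L, \qquad \tau_n,\ \tau_p,\ \varepsilon_0 \leq L.
\end{equation}
\end{proposition}

This is the equilibrium of \cite[Proposition~1.4]{FK21}; in the notation used there, $\zeta = \ln(n_\ast/n_0) - \psi_\infty$.

In terms of the Boltzmann function $F_c(s) := s \ln\frac sc - s + c$, the \emph{entropy} is
\[
E := \int_\Omega \bigg( F_{n_0\mu_n}(n) + F_{p_0\mu_p}(p) + \frac\lambda2 |\nabla\psi|^2 + \varepsilon \int_{1/2}^{n_{tr}} \ln\frac{s}{1-s} \, ds \bigg) dx,
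\]
and $E_\infty$ denotes its value at the equilibrium. The \emph{entropy production} is
\[
P := \int_\Omega \bigg( \frac{|J_n|^2}{n} + \frac{|J_p|^2}{p} - R_n \ln\frac{n(1-n_{tr})}{n_0\mu_n n_{tr}} - R_p \ln\frac{p \, n_{tr}}{p_0\mu_p(1-n_{tr})} \bigg) dx.
\]
All four terms of $P$ are non-negative, the last two being positive multiples of expressions $(s-t)\ln\frac st$. As usual, such an expression is $0$ if $s = t = 0$ and $+\infty$ if exactly one of $s,t$ is zero. Likewise, $P = +\infty$ unless the distributions $J_n$ and $J_p$ are functions which vanish a.e.\ on $\{n = 0\}$ and $\{p = 0\}$, respectively; on these sets the quotients are $0$.

\begin{theorem}[Entropy--Entropy Production Estimate]
\label{theoremeep}
Let $\varepsilon_0 > 0$ and $\mathcal M > 0$ be arbitrary, let $L$ be any constant satisfying \eqref{eqbounds}, and set
\[
C_{EEP} := \Big( 4L + \frac{C_\Omega}{2\lambda} \Big) \Big( \lambda L^2 + 17 L^8 (1 + \mathcal M) \Big).
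\]
Let $\varepsilon \in (0,\varepsilon_0]$, let $n, p, n_{tr} \in L^\infty(\Omega)$ satisfy
\[
0 \leq n, p \leq \mathcal M, \qquad 0 \leq n_{tr} \leq 1, \qquad \ol n - \ol p + \varepsilon \ol{n_{tr}} = \ol D,
\]
and let $\psi \in H^1(\Omega)$ solve $-\lambda\Delta\psi = n - p + \varepsilon n_{tr} - D$. Then
\[
E - E_\infty \leq C_{EEP} \, P.
\]
\end{theorem}

The choice $L = 5\Lambda^3$ expresses $C_{EEP}$ through $\mathcal M$ and the data alone. In \cite{FK21}, the equilibrium densities are bounded in terms of a constant $K_\infty$, and choosing $L$ from those bounds gives a constant depending on $\mathcal M$ and $K_\infty$ as stated there. Theorem~\ref{theoremeep} thus contains \cite[Theorem~1.5]{FK21} and removes its restriction on the size of $\varepsilon_0$.

The idea of the proof is as follows. Let $\rho$ be the deviation of the charge from equilibrium and $\sigma := n/n_\infty - p/p_\infty$. The flux terms of $P$ bound $\int_\Omega \rho\sigma \, dx$ from above. Where $R_n = R_p = 0$, a surplus of trapped electrons comes with a surplus of free electrons and a deficit of holes, so that $\rho = \kappa\sigma$ with $\kappa > 0$. In general, this relation holds up to an error which is linear in $R_n$ and $R_p$. Hence $P$ controls $\|\rho\|^2 + \|\sigma\|^2$, and with it the relative entropy.

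Two ingredients come from earlier work, and both are proved again below. The bound on $\int_\Omega \rho\sigma \, dx$ is taken from the proof of \cite[Proposition~3.4]{FK21}, which follows Gajewski and G\"artner \cite{GG96} and \cite{FK18}. The expansion of the entropy around the equilibrium and its quadratic upper bound are standard, cf.\ \cite[Lemma~3.1, Proposition~3.2]{FK21}. Also, a rewriting of $R_p - R_n$ similar to \eqref{eqsolved} below occurs in the proof of \cite[Corollary~1.7]{FK21}, where it serves to integrate the equation for $n_{tr}$.

The new step is the comparison of $\rho$ with $\kappa\sigma$. It replaces the three bilinear estimates of \cite[Lemma~3.3]{FK21}, the separate estimates for $\sqrt{n_{tr}}$ and $\sqrt{1-n_{tr}}$, and the final absorption argument. That argument treats the trapped charge as an error of order $\varepsilon$ and therefore needs $\varepsilon$ to be small, whereas here the trapped charge only increases $\kappa$. The mean-value argument for the trap entropy in \cite[Proposition~3.2]{FK21} is not needed either.

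To state the consequence for the evolution, we recall the existence result \cite[Proposition~1.3]{FK21}, which builds on \cite{GMS07} and plays no role in Theorem~\ref{theoremeep}. Let the initial data satisfy $0 \leq n_I, p_I \in H^1(\Omega) \cap L^\infty(\Omega)$, $0 \leq n_{tr,I} \leq 1$, and $\ol{n_I} - \ol{p_I} + \varepsilon\ol{n_{tr,I}} = \ol D$. Then \eqref{eqsystem} has a unique global weak solution, it conserves the total charge, and
\begin{itemize}
\item $n, p \in L^2(0,T;H^1(\Omega)) \cap H^1(0,T;H^1(\Omega)^\ast)$ and $n_{tr} \in C([0,T];L^\infty(\Omega))$ for all $T > 0$,
\item $0 \leq n, p \leq M$ and $0 \leq n_{tr} \leq 1$, with $M$ independent of $t$ and of $\varepsilon \in (0,\varepsilon_0]$,
\item $n$, $p$, $n_{tr}$, and $1 - n_{tr}$ have positive lower bounds on $[t_0,\infty) \times \Omega$ for each $t_0 > 0$.
\end{itemize}

\begin{corollary}[Exponential Decay of the Relative Entropy]
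\label{cordecay}
Let $C_{EEP}$ be the constant of Theorem~\ref{theoremeep} with $\mathcal M = M$. For every $\varepsilon \in (0,\varepsilon_0]$, the solution satisfies
\begin{equation}
\label{eqlaw}
E(t_1) + \int_{t_0}^{t_1} P(t) \, dt = E(t_0), \qquad 0 < t_0 \leq t_1 < \infty,
\end{equation}
and
\[
E(t) - E_\infty \leq \big( E(0) - E_\infty \big) e^{-t/C_{EEP}}, \qquad t \geq 0.
\]
\end{corollary}

This is \cite[Theorem~1.6]{FK21} for arbitrary $\varepsilon_0$.

Section~\ref{secequilibrium} gives the standard construction of the equilibrium, so that Theorem~\ref{theoremeep} rests on no result of \cite{FK21}. The theorem is proved in Section~\ref{seceep} and the corollary in Section~\ref{secconv}. The last section comments on the scope of the argument.

\section{Equilibrium state}
\label{secequilibrium}

\begin{proof}[Proof of Proposition \ref{propequilibrium}]
Inserting \eqref{eqequilibrium} gives $J_n = J_p = 0$ and $R_n = R_p = 0$, and turns Poisson's equation into
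\begin{equation}
\label{eqzeta}
\int_\Omega \big( \lambda \nabla\zeta \cdot \nabla\eta + G(x,\zeta) \, \eta \big) \, dx = 0 \qquad \text{for all } \eta \in H^1(\Omega),
\end{equation}
where $G(x,s) := n_0\mu_n e^s - p_0\mu_p e^{-s} + \varepsilon \frac{e^s}{1+e^s} - D$. Since $G$ is strictly increasing in $s$, testing with the difference of two solutions proves uniqueness.

For $k := \ln(4\Lambda^2)$, we have $G(x,k) \geq 1$ and $G(x,-k) \leq -1$. Let $G_k$ be $G$ with its second argument truncated to $[-k,k]$. The primitive $\int_0^s G_k(x,t) \, dt$ is convex, $C^1$, and Lipschitz in $s$, and it is at least $|s| - C$ for some constant $C$. Therefore, the functional
\[
\zeta \mapsto \int_\Omega \Big( \frac\lambda2 |\nabla\zeta|^2 + \int_0^\zeta G_k(x,t) \, dt \Big) dx
\]
is convex, continuous, and coercive on $H^1(\Omega)$. It has a minimiser $\zeta$, which solves \eqref{eqzeta} with $G_k$ in place of $G$. Testing with $\max\{\zeta - k, 0\}$ and $\min\{\zeta + k, 0\}$ gives $|\zeta| \leq k$. Thus $\zeta$ solves \eqref{eqzeta}, and $e^{|\zeta|} \leq 4\Lambda^2$ yields \eqref{eqbounds}.
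\end{proof}

\section{Derivation of the EEP inequality}
\label{seceep}

\begin{proof}[Proof of Theorem \ref{theoremeep}]
We abbreviate $q := n_{tr,\infty}$ and introduce
\begin{gather*}
u := \frac{n - n_\infty}{n_\infty}, \qquad v := \frac{p - p_\infty}{p_\infty}, \qquad w := n_{tr} - q, \qquad \varphi := \psi - \psi_\infty, \\
\rho := n_\infty u - p_\infty v + \varepsilon w, \qquad \sigma := u - v.
\end{gather*}
The difference of the Poisson equations for $\psi$ and $\psi_\infty$ reads
\begin{equation}
\label{eqpoisson}
\lambda \int_\Omega \nabla\varphi \cdot \nabla\eta \, dx = \int_\Omega \rho \, \eta \, dx \qquad \text{for all } \eta \in H^1(\Omega).
\end{equation}
We may assume $P < \infty$. As $n, p \leq \mathcal M$, the fluxes then lie in $L^2(\Omega)$. Consequently $n$ and $p$, and hence $u$ and $v$, belong to $H^1(\Omega) \cap L^\infty(\Omega)$.

\smallskip\noindent
\textbf{Step 1. Solving the recombination laws.}
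Let $\alpha := n/(n_0\mu_n)$ and $\beta := p/(p_0\mu_p)$. By \eqref{eqequilibrium}, we have $\alpha(1-q) = q(1+u)$ and $\beta q = (1-q)(1+v)$. Inserting $n_{tr} = q + w$ into the rates therefore gives
\[
\tau_n R_n = (1+\alpha) w - q u, \qquad \tau_p R_p = -(1+\beta) w - (1-q) v.
\]
In other words,
\begin{equation}
\label{eqsolved}
u = a w - r_n, \qquad v = - b w - r_p,
\end{equation}
where
\[
a := \frac{1+\alpha}{q} \geq 1, \qquad b := \frac{1+\beta}{1-q} \geq 1, \qquad r_n := \frac{\tau_n R_n}{q}, \qquad r_p := \frac{\tau_p R_p}{1-q}.
\]
To estimate $r_n$, we apply the elementary inequality $(s-t)^2 \leq \max\{s,t\} \, (s-t)\ln\frac st$ to $s = \alpha(1-n_{tr})$ and $t = n_{tr}$. Both numbers are at most $L(1+\mathcal M)$, and $s - t = -\tau_n R_n$. Since $\tau_n/q^2 \leq L^3$, we find
\[
r_n^2 \leq L^4 (1+\mathcal M) \Big( - R_n \ln \frac{\alpha(1-n_{tr})}{n_{tr}} \Big).
\]
The choice $s = \beta n_{tr}$, $t = 1 - n_{tr}$ gives the analogous bound for $r_p$. Thus $r := |r_n| + |r_p|$ satisfies
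\begin{equation}
\label{eqreaction}
\|r\|^2 \leq 2L^4 (1+\mathcal M) \, P.
\end{equation}

\smallskip\noindent
\textbf{Step 2. Controlling $\rho$ and $\sigma$.}
The equilibrium fluxes vanish, so
\[
J_n = n_\infty \nabla u + n \nabla\varphi, \qquad J_p = p_\infty \nabla v - p \nabla\varphi.
\]
From $4 X \cdot Y \leq |X+Y|^2$, we obtain
\[
4 \nabla\varphi \cdot \nabla u \leq \frac{|J_n|^2}{n_\infty n}, \qquad -4 \nabla\varphi \cdot \nabla v \leq \frac{|J_p|^2}{p_\infty p}.
\]
(On $\{n = 0\}$, both sides of the first inequality vanish a.e., and similarly for $p$.) Taking $\eta = \sigma$ in \eqref{eqpoisson} now yields
\begin{equation}
\label{eqflux}
4 \int_\Omega \rho \, \sigma \, dx \leq \lambda L P.
\end{equation}
On the other hand, \eqref{eqsolved} shows that
\begin{equation}
\label{eqrhosigma}
\sigma = (a+b) w - r_n + r_p, \qquad \rho = (a n_\infty + b p_\infty + \varepsilon) w - n_\infty r_n + p_\infty r_p.
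\end{equation}
The ratio of the two coefficients of $w$ is a convex combination of $n_\infty$ and $p_\infty$ plus a number in $[0,\varepsilon]$, whence
\[
\kappa := \frac{a n_\infty + b p_\infty + \varepsilon}{a+b} \in [L^{-1}, 2L].
\]
Eliminating $w$, we get
\[
|\rho - \kappa\sigma| = \big| (\kappa - n_\infty) r_n - (\kappa - p_\infty) r_p \big| \leq 2Lr.
\]
Expanding the square of $\rho - \kappa\sigma$ gives the pointwise estimate
\[
\frac{\rho^2 + \sigma^2}{2L} \leq \frac{\rho^2}{\kappa} + \kappa\sigma^2 = 2\rho\sigma + \frac{(\rho - \kappa\sigma)^2}{\kappa} \leq 2\rho\sigma + 4L^3 r^2.
\]
We integrate and use \eqref{eqflux} to arrive at
\begin{equation}
\label{eqkey}
\|\rho\|^2 + \|\sigma\|^2 \leq \lambda L^2 P + 8L^4 \|r\|^2.
\end{equation}

\smallskip\noindent
\textbf{Step 3. Bounding the relative entropy.}
Up to an additive constant, the trap term in $E$ equals $\varepsilon F_1(n_{tr}) + \varepsilon F_1(1-n_{tr})$. We expand all four Boltzmann terms around the equilibrium by means of
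\[
F_c(s) - F_c(t) = F_t(s) + (s-t) \ln\frac tc.
\]
By \eqref{eqequilibrium}, the linear terms add up to $\int_\Omega \rho\zeta \, dx$. They cancel the linear term $\lambda \int_\Omega \nabla\varphi \cdot \nabla\psi_\infty \, dx$ of the electrostatic energy, because of $\nabla\psi_\infty = -\nabla\zeta$ and \eqref{eqpoisson}. Since $\ln x \leq x - 1$ implies $F_t(s) \leq (s-t)^2/t$, the remaining terms satisfy
\begin{equation}
\label{eqentropybound}
E - E_\infty \leq \int_\Omega \bigg( n_\infty u^2 + p_\infty v^2 + \varepsilon \Big( \frac1q + \frac1{1-q} \Big) w^2 \bigg) dx + \frac\lambda2 \|\nabla\varphi\|^2.
\end{equation}
Taking $\eta = \varphi$ in \eqref{eqpoisson} gives $\lambda \|\nabla\varphi\| \leq C_\Omega^{1/2} \|\rho\|$. Moreover, \eqref{eqrhosigma} and \eqref{eqsolved} imply
\[
(a+b)|w| \leq |\sigma| + r, \qquad |u| + |v| \leq |\sigma| + 2r.
\]
As $\frac1q + \frac1{1-q} \leq a + b \leq (a+b)^2$, the integrand in \eqref{eqentropybound} is at most $2L(|\sigma| + 2r)^2 \leq 4L(\sigma^2 + 4r^2)$. Together with \eqref{eqkey}, this shows
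\begin{align*}
E - E_\infty &\leq \Big( 4L + \frac{C_\Omega}{2\lambda} \Big) \big( \|\rho\|^2 + \|\sigma\|^2 + 4\|r\|^2 \big) \\
&\leq \Big( 4L + \frac{C_\Omega}{2\lambda} \Big) \big( \lambda L^2 P + (8L^4 + 4) \|r\|^2 \big).
\end{align*}
The lower bounds on $q$ and $1-q$ in \eqref{eqbounds} force $L \geq 2$, so that $2L^4(8L^4+4) \leq 17L^8$. The theorem follows from \eqref{eqreaction}.
\end{proof}

\section{Proof of the exponential convergence}
\label{secconv}

\begin{proof}[Proof of Corollary \ref{cordecay}]
The argument is the usual one, cf.\ \cite[Section~4]{FK21}. Let $0 < t_0 \leq t_1 < \infty$. By the upper and lower bounds on the solution, the functions
\[
\xi_n := \ln\frac{n}{n_0\mu_n} + \psi, \qquad \xi_p := \ln\frac{p}{p_0\mu_p} - \psi, \qquad \xi_{tr} := \ln\frac{n_{tr}}{1-n_{tr}} + \psi
\]
satisfy $\xi_n, \xi_p \in L^2(t_0,t_1;H^1(\Omega))$ and $\xi_{tr} \in L^2((t_0,t_1) \times \Omega)$. In addition, $\partial_t n_{tr}$ is bounded, and Poisson's equation gives $\psi \in H^1(t_0,t_1;H^1(\Omega))$. By the chain rule, $E$ is absolutely continuous on $[t_0,t_1]$. Using \eqref{eqsystem}, $J_n = n\nabla\xi_n$, and $J_p = p\nabla\xi_p$, we compute for a.e.\ $t$
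\begin{align*}
\frac{dE}{dt} &= \langle \partial_t n, \xi_n \rangle + \langle \partial_t p, \xi_p \rangle + \varepsilon \int_\Omega \xi_{tr} \, \partial_t n_{tr} \, dx \\
&= \int_\Omega \bigg( - \frac{|J_n|^2}{n} - \frac{|J_p|^2}{p} + R_n (\xi_n - \xi_{tr}) + R_p (\xi_p + \xi_{tr}) \bigg) dx = -P.
\end{align*}
This proves \eqref{eqlaw}. By Theorem~\ref{theoremeep}, the function $e^{t/C_{EEP}} (E(t) - E_\infty)$ is then non-increasing on $(0,\infty)$. It is continuous at $t = 0$, because $n$, $p$, $n_{tr}$ are bounded and continuous in time with values in $L^2(\Omega)$, which makes $\psi$ continuous with values in $H^1(\Omega)$. The decay estimate follows.
\end{proof}

\section{Conclusion and Outlook}

The EEP inequality for \eqref{eqsystem} reduces to the identities \eqref{eqsolved} and to the positivity of the ratio $\kappa$. We close with three comments on the argument.
\begin{itemize}
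\item Sections~\ref{secequilibrium} and~\ref{seceep} use neither elliptic regularity nor the space dimension. Proposition~\ref{propequilibrium} and Theorem~\ref{theoremeep} hold, with the same proofs, on every bounded Lipschitz domain of unit volume in $\mathbb R^d$ and for all $V_n, V_p \in W^{1,\infty}(\Omega)$.
\item The lifetime $\varepsilon$ enters the estimates only through $0 \leq \varepsilon \leq L$. In particular, Theorem~\ref{theoremeep} remains true in the limiting case $\varepsilon = 0$.
\item The value of $\mathcal M$ is used only in \eqref{eqreaction}, which is why $C_{EEP}$ grows linearly in $\mathcal M$. We have not tried to optimise the powers of $L$, and the proof does not decide whether the constant can be chosen independently of $\mathcal M$.
\end{itemize}

\end{document}
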